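# The homology of the space of long knots via Artin's braid theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Budney–Cohen theorem: the homology of the space of long knots in $\mathbb R^3$ is the free (restricted) Gerstenhaber–Poisson algebra on the homology of the space of prime knots, and it has $p$-torsion of every order. An argument with annuli and Artin's characterisation of braid automorphisms replace the JSJ analysis of composite knots. One cochain identity replaces the Bockstein spectral sequence.

## 1. The theorem

Let $N=\mathbb R\times D^2$. Let $\mathcal K$ be the space of embeddings $N\to N$ that are the identity outside $[-1,1]\times D^2$ and have framing number zero. Restriction to the core is a homotopy equivalence from $\mathcal K$ to the space of long knots.

The little squares operad $\mathcal C$ acts on $\mathcal K$ [B1, §2]. Each knot is rescaled to be supported over the horizontal projection of its square. The knots are then composed in order of height, with the lowest written on the left.

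Let $\mathcal P\subset\mathcal K$ be the space of prime knots, and let $\mathcal K_f$ be the component of $f$. For a space $X$ put
$$D_nX=\mathcal C(n)\times_{\Sigma_n}X^n,\qquad \mathcal CX=\coprod_{n\ge0}D_nX .$$

Let $k=\mathbb Q$ or $\mathbb F_p$. The homology of a $\mathcal C$-space over $k$ has a graded-commutative product and a bracket of degree one. Over $\mathbb F_p$ it also has a restriction $\xi$ and, for odd $p$, a companion operation $\zeta$. The identities among these operations [C, §1] define a *(restricted) Gerstenhaber–Poisson algebra*.

We recall the free such algebra $\operatorname{Ger}(V)$ on a graded vector space $V$ [C, §2]. Let $\sigma$ raise degrees by one, and let $T$ be the tensor algebra on $\sigma V$, with $\sigma V$ primitive. Let $L\subset L^{(p)}\subset T$ be the Lie and restricted Lie subalgebras generated by $\sigma V$, and put $W=L^{(p)}/L$.

Choose a basis of $L$ consisting of iterated commutators $b$ of basis vectors of $\sigma V$. Write $\hat b$ for the corresponding iterated bracket. Call $b$ *even* if its degree is even or $p=2$, and *odd* otherwise. Then $\operatorname{Ger}(V)$ is the free graded-commutative algebra (polynomial if $p=2$) on
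$$\hat b,\qquad \xi^j\hat b\ \ (k=\mathbb F_p,\ b\text{ even},\ j\ge1),\qquad \zeta\xi^{j-1}\hat b\ \ (p\text{ odd},\ b\text{ even},\ j\ge1).\tag{1}$$
When $V$ is the homology of a space, the Cartan formulas for the operations extend its coproduct to $\operatorname{Ger}(V)$. We write $S[-]$ for the free graded-commutative algebra.

**Theorem** (Budney–Cohen [BC, Theorem 1.3]). *Let $V=H_*(\mathcal P;k)$.*

1. *$H_*(\mathcal K;\mathbb Q)$ is the free Gerstenhaber–Poisson algebra on $V$.*
2. *$H_*(\mathcal K;\mathbb F_p)$ is the free restricted Gerstenhaber–Poisson algebra on $V$.*
3. *As a Hopf algebra, $H_*(\mathcal K;k)$ is*
$$S[\sigma^{-1}L],\qquad S[\sigma^{-1}L^{(2)}],\qquad S[\sigma^{-1}L^{(p)}\oplus\sigma^{-2}W]$$
*for $k=\mathbb Q$, $\mathbb F_2$ and $\mathbb F_p$ with $p$ odd, respectively. For primes $f_1,\dots,f_n$, the homology of $\mathcal K_{f_1\#\cdots\#f_n}$ is spanned by the monomials whose letters come from $\mathcal K_{f_1},\dots,\mathcal K_{f_n}$, counted with multiplicity.*
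4. *For every prime power $q$, the group $H_{2q-1}(\mathcal K;\mathbb Z)$ has a direct summand $\mathbb Z/q$.*

As in [BC], a Hopf algebra is not required to have an antipode.

### Previous proofs

The proof in [BC] combines three results:

- Budney's theorem that the action map $\mathcal C\mathcal P\to\mathcal K$ is an equivalence [B1];
- Cohen's calculation of $H_*(\mathcal CX)$ [C];
- a formula for higher differentials in the Bockstein spectral sequence, applied to sums of cable knots.

Budney's proof goes through the JSJ decomposition of knot exteriors and a comparison of mapping class groups of 2- and 3-manifolds. The shortest later argument I know is [B2, Theorem 2.4], which also uses the JSJ decomposition. It determines the homotopy type of each composite component. As remarked there, it omits the harder step of showing that the operad action gives the equivalence. That step is needed to identify the product and the bracket.

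### What is new

The theorem is not new, but two parts of its proof are.

- Section 3 proves Budney's theorem, including the operad action, by working with knot groups. It uses no JSJ decomposition, no theory of Seifert manifolds, and no uniqueness of prime factorisation. Identifying the operad action takes one paragraph (Lemma 2).
- Section 5 constructs the higher torsion from two explicit cochains, with no spectral sequence. The knots are those used in [BC].

Section 4 derives the planar case of Cohen's calculation by the known method of Fox–Neuwirth cells. Thus we take from [C] only the definitions and formal properties of the operations.

The idea of detecting loops of knots by their action on the knot group goes back to Gramain [G]. The cut-and-paste argument in Lemma 3 is in the style of Schubert [S1].

## 2. Classical input

We use the following textbook facts. Knot exteriors are irreducible and aspherical. The exterior of a nontrivial knot has incompressible boundary. Every knot is a finite sum of primes.

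We also quote three results.

**Fact A** (Waldhausen [W], Hatcher [H1, H2], Ivanov [I]). The group of diffeomorphisms of a 3-ball fixing its boundary is contractible. Given knot exteriors $E,E'$ and a diffeomorphism $\partial E\to\partial E'$, the space of diffeomorphisms extending it includes by a weak equivalence into the space of homotopy equivalences extending it.

**Fact B** (Artin; see [Bi, §1.4]). The braid group $B_n$ acts faithfully on the free group on $x_1,\dots,x_n$. Its $i$th generator acts by
$$x_i\mapsto x_{i+1},\qquad x_{i+1}\mapsto x_{i+1}^{-1}x_ix_{i+1},$$
fixing the other letters. The image consists of all automorphisms that fix $x_1\cdots x_n$ and permute the conjugacy classes of the $x_i$.

**Fact C** (used only for part 4). The two-stranded $(3,2)$-cable $h$ of a knot $g$ is prime (Schubert [S2]), and $\mathcal K_h\simeq S^1\times\mathcal K_g$ (Hatcher; see [B2, Theorem 2.3]).

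Facts A and C also underlie the original proof.

For $f\in\mathcal K$, let $E_f$ be the ball $[-2,2]\times 2D^2$ with $f(\mathring N)$ removed. Let $\ell$ be the path $[-2,2]\times\{(1,0)\}$ on $\partial N$, and let $G_f=\pi_1E_f$, based at the initial point of $\ell$. The meridian and longitude are
$$\mu=\{-2\}\times\partial D^2,\qquad \lambda=\ell\cdot f(\ell)^{-1}.$$
The class of $\mu$ generates $H_1E_f\cong\mathbb Z$, and $\lambda$ is null-homologous.

Call an isomorphism $G_f\to G_g$ *peripheral* if it preserves $\mu$ and $\lambda$. By isotopy extension, a path from $f$ to $g$ induces a peripheral isomorphism, its *transport*. Fact A then has the following standard reformulation (compare [B2, Theorem 2.1]).

**Proposition 1.** *The components of $\mathcal K$ are aspherical. Transport is a bijection from homotopy classes of paths from $f$ to $g$ onto peripheral isomorphisms $G_f\to G_g$.*

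*Proof.* Identify $\partial E_f$ with $\partial E_g$ by $gf^{-1}$ on the tube and by the identity elsewhere. By isotopy extension and the first part of Fact A, the space of paths is weakly equivalent to the space of diffeomorphisms extending this identification. By the second part, we may replace diffeomorphisms by homotopy equivalences. Since $E_g$ is aspherical and $\partial E_f$ is connected, the resulting space is weakly equivalent to the discrete set of peripheral isomorphisms. ∎

## 3. The action is free

### The group of a sum

For any composite $f=f_1\circ\cdots\circ f_n$, define $j_i:G_{f_i}\to G_f$ by pushing a loop radially into $N$ and applying $f_1\circ\cdots\circ f_{i-1}$. The resulting loop avoids $f_1\cdots f_i(\mathring N)$, which contains $f(\mathring N)$. This construction is continuous in $(f_1,\dots,f_n)$, so the maps $j_i$ commute with transport.

Put $x_i=j_i(\lambda)$. Then
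$$j_i(\mu)=\mu,\qquad x_i=(f_1\cdots f_{i-1})(\ell)\cdot(f_1\cdots f_i)(\ell)^{-1},\qquad \lambda=x_1\cdots x_n.\tag{2}$$

Fix $n$ small squares along the diagonal, from lower left to upper right, with disjoint horizontal and vertical projections. A *word* $\mathbf f=(f_1,\dots,f_n)$ is the point of $D_n\mathcal P$ obtained by labelling these squares with prime knots. Its image $f\in\mathcal K$ has the summands $f_i$ side by side. We suppress the rescalings from the notation.

Suppose $n\ge1$. Planes between consecutive summands meet $E_f$ in $n-1$ *cutting annuli*. These divide $E_f$ into *slabs*, which are copies of the $E_{f_i}$. The map $j_i$ is induced by the inclusion of the $i$th slab, joined to the base point along $f(\ell)$. Van Kampen's theorem gives
$$G=G_f=G_1*_M\cdots*_MG_n,\qquad G_i=j_i(G_{f_i})\cong G_{f_i},\quad M=\langle\mu\rangle .$$

Since $\langle\mu,x_i\rangle\cong\mathbb Z^2$, the normal form theorem for amalgams yields three facts.

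**(N1)** The $x_i$ freely generate a subgroup $F$. It is the null-homologous part of $H=\langle\mu,x_1,\dots,x_n\rangle=M\times F$.

**(N2)** An element of $F$ that is conjugate in $G$ into a factor is conjugate in $F$ to a power of some $x_i$. Indeed, any other element of $F$ has a conjugate that is cyclically reduced of length at least two in the amalgam.

**(N3)** The only conjugate of a factor that contains $x_i$ is $G_i$. Indeed, distinct conjugates of factors meet inside a conjugate of $M$, which has no nontrivial null-homologous element.

For a second word $\mathbf f'$ we write $G',F',H',x_i'$, and so on.

### Braids act by Artin's formula

A *braid path* between words moves the squares and keeps their labels fixed. A *label path* moves only the labels. Transport along a label path acts factor by factor and sends $x_i$ to $x'_i$.

**Lemma 2.** *Transport along a braid path maps $F$ to $F'$ by Artin's action.*

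*Proof.* Realise the $i$th generator by first exchanging the heights of squares $i$ and $i+1$, and then exchanging their horizontal positions.

During the first move the knot is constant, since $f_i$ and $f_{i+1}$ have disjoint supports. Only its factorisation changes, from $\cdots f_if_{i+1}\cdots$ to $\cdots f_{i+1}f_i\cdots$. Let $x'_m$ be the elements (2) for the new factorisation. Clearly $x_m=x'_m$ for $m\ne i,i+1$.

After cancelling the common tail of its two paths, the loop $\ell\cdot f_i(\ell)^{-1}$ lies to the left of the support of $f_{i+1}$. It is therefore fixed by $f_{i+1}$, which gives $x_i=x'_{i+1}$. The equation $x_1\cdots x_n=x'_1\cdots x'_n$ now forces
$$x_{i+1}=(x'_{i+1})^{-1}x'_ix'_{i+1}.$$
During the second move the order of composition is constant, so transport preserves each $x'_m$. ∎

### The geometric step

**Lemma 3.** *Let $\phi:G\to G'$ be a peripheral isomorphism between the groups of two nonempty words. Then $\phi(F)=F'$, and each $\phi(G_i)$ lies in a conjugate of a factor of $G'$.*

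*Proof.* By Fact A, $\phi$ is induced by a diffeomorphism $h:E\to E'$ of exteriors that is standard on the boundary.

Let $Q\subset E$ be a regular neighbourhood of the union of $\partial E$ and the cutting annuli. This union is also the union of the boundary tori of the slabs, so $\pi_1Q=H$. The rest of $E$ consists of disjoint, slightly shrunken slabs $E_1,\dots,E_n$. Their boundary tori are incompressible in $E$.

Let $A$ be the preimage under $h$ of the cutting annuli of $E'$. Its components are incompressible annuli bounded by meridians. Isotope $h$, relative to the boundary, so that $A$ meets the tori $\partial E_i$ transversely in as few circles as possible. Since $E$ is irreducible, the usual innermost disc argument shows that every such circle is essential in both surfaces.

We claim that there are no circles. Otherwise, choose a circle $c\subset\partial E_i$ nearest to an end of its annulus. It is freely homotopic in $Q$ to $\mu^{\pm1}$, which is central in $H$. Hence $c$ is a meridian of $E_i$.

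Beyond $c$, the annulus runs inside $E_i$ until it returns to $\partial E_i$ along a parallel meridian. Capping this subannulus with two meridian discs gives a sphere meeting the knot $f_i$ twice. Since $f_i$ is prime, one side of this sphere is an unknotted ball–arc pair. So the subannulus is parallel into $\partial E_i$. Push it out of $E_i$, together with any other part of $A$ in the product region. This removes at least two circles, contradicting minimality.

Thus $A\subset Q$. Each $h(E_i)$ therefore misses the cutting annuli of $E'$ and lies in one slab, which proves the second assertion.

Moreover, $h^{-1}$ carries $\partial E'$ and the cutting annuli of $E'$ into $Q$. Hence $\phi^{-1}(H')\subset H$. By symmetry $\phi(H)=H'$, and (N1) gives $\phi(F)=F'$. ∎

**Proposition 4** (Budney's freeness theorem). *The map of $\mathcal C$-spaces $\mathcal C\mathcal P\to\mathcal K$ is a weak equivalence.*

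*Proof.* Consider the bundle
$$\mathcal P^n\to D_n\mathcal P\to\mathcal C(n)/\Sigma_n=K(B_n,1).$$
It shows that the components of $\mathcal C\mathcal P$ are aspherical, and that every path between words is homotopic to a braid path followed by a label path.

Every component of $\mathcal C\mathcal P$ contains a word, and every component of $\mathcal K$ contains the image of one. By Proposition 1, it suffices to show that transport is a bijection from homotopy classes of paths $\mathbf f\to\mathbf f'$ onto peripheral isomorphisms $G\to G'$. A word is empty exactly when $\lambda=1$, and then $G=M$ and there is nothing to prove. So assume both words are nonempty.

*Injectivity.* Suppose a loop has trivial transport. By Lemma 2 and Fact B, its braid is trivial, so it is homotopic to a loop of labels. That loop acts trivially on each $G_i$, and is null-homotopic by Proposition 1.

*Surjectivity.* Let $\phi:G\to G'$ be peripheral. By Lemma 3 and (N2), $\phi$ restricts to an isomorphism $F\to F'$, and $\phi(x_i)$ is conjugate in $F'$ to some $(x'_{\tau(i)})^{m_i}$. The induced isomorphism of abelianisations sends $\sum x_i$ to $\sum x'_i$, because $\phi$ preserves $\lambda$. Hence the words have the same length, $\tau$ is a permutation, and every $m_i$ is $1$.

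By Fact B, $\phi|_F$ is a braid automorphism. After composing $\phi$ with the transport of a braid path, and permuting $\mathbf f'$ accordingly, we may assume that $\phi(x_i)=x'_i$ for all $i$.

Lemma 3 and (N3) now give $\phi(G_i)\subset G_i'$, and the same holds for $\phi^{-1}$. So $\phi$ is the amalgam of peripheral isomorphisms $G_{f_i}\to G_{f'_i}$. By Proposition 1, it is the transport of a label path. ∎

## 4. Field coefficients

**Proposition 5** (Cohen). *For any space $X$, with $V=H_*(X;k)$, the algebra $R=H_*(\mathcal CX;k)$ is free graded-commutative on the classes (1).*

*Proof.* **Step 1: the cell complex.** The Eilenberg–Zilber map and a choice of representing cycles identify $R$ with the homology of
$$\bigoplus_n C_*(\mathcal C(n))\otimes_{\Sigma_n}V^{\otimes n}.\tag{3}$$
The operations are given by operad composition with fixed chains on $\mathcal C(2)$ and $\mathcal C(p)$, so they too depend only on $V$. We may therefore assume that each component of $X$ is a wedge of spheres. Then (3) is defined over $\mathbb Z$ and also computes integral homology.

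Group the points of a planar configuration into vertical columns, recording the order of the columns and the order within each column. This gives the Fox–Neuwirth decomposition into convex cells. A cell with $m$ columns has codimension $n-m$, and its faces arise by shuffling two adjacent columns together.

The dual cell complex identifies (3), up to multiplicative chain equivalence, with the cobar complex of $T$ (see [FN, Fu, V], and [ETW, §§3–4] for this formulation). This complex is spanned by symbols $[t_1|\cdots|t_m]$ of degree $\sum(|t_i|-1)$, where the $t_i$ are tensors of positive length. The product is concatenation. The differential is the derivation given by the reduced coproduct, $d[t]=\sum\pm[t'|t'']$.

For a primitive $t$ of even degree, put
$$\langle t\rangle=\sum_{0<i<p}\frac1p\binom pi\,[t^i|t^{p-i}].$$
If $t$ is primitive over $\mathbb Z$, then
$$d[t^p]=\pm p\langle t\rangle .\tag{4}$$

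**Step 2: its homology.** By the Poincaré–Birkhoff–Witt theorem, $T$ has a basis of ordered monomials in the $b$, with exponent at most one on odd $b$. In characteristic $p$, write the exponents of even $b$ in base $p$, and note that $b^{p^j}$ is primitive. This expresses $T$ as a tensor product of coalgebras, each spanned by powers of a single primitive $t$.

The cobar homology of such a factor is $\operatorname{Ext}(k,k)$ over its dual algebra. The cases are standard:

| Primitive $t$ | Dual algebra | Cobar homology |
|---|---|---|
| $b$ odd, or $b^{2^j}$ with $p=2$ | $k[z]/(z^2)$ | polynomial on $[t]$ |
| $b$ even, $k=\mathbb Q$ | $k[z]$ | exterior on $[t]$ |
| $b^{p^j}$, $b$ even, $p$ odd | $k[z]/(z^p)$ | exterior on $[t]$, tensor polynomial on $\langle t\rangle$ |

Here $j\ge0$. By the Künneth theorem, $R$ is free graded-commutative on all these classes.

Let $R^1$ be the part of $R$ with one column. It has basis the classes $[t]$, and $R=S[R^1]$ for $k=\mathbb Q$ or $\mathbb F_2$.

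For odd $p$, the Bockstein satisfies $\beta[b]=0$ and $\beta[b^{p^j}]=\pm\langle b^{p^{j-1}}\rangle$ for $j\ge1$. The latter follows from
$$(x+y)^{p^j}\equiv(x^{p^{j-1}}+y^{p^{j-1}})^p\pmod{p^2}.$$
So in this case $R=S[R^1\oplus\beta R^1]$, with $\beta R^1\cong\sigma^{-2}W$.

**Step 3: the generators are the classes (1).** The bracket and $\xi$ use chains of degree $n-1$ on $\mathcal C(n)$, for $n=2$ and $n=p$. They therefore preserve $R^1$.

Up to sign, the homology suspension
$$R\to H_*(\Omega^2\Sigma^2X_+)\to H_{*+1}(\Omega\Sigma^2X_+)=T$$
takes brackets to commutators and $\xi$ to the $p$th power [C, §1]. Hence the classes $\hat b$ and $\xi^j\hat b$ are linearly independent. For each multiset of letters, the corresponding part of $R^1$ is finite-dimensional, and these classes are as numerous as the $[t]$. So they form a basis of $R^1$.

For odd $p$, we have $\beta\hat b=0$ because $\hat b$ is integral. The identities
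$$\zeta a=\beta\xi a-\operatorname{ad}(a)^{p-1}(\beta a),\qquad \{a,\zeta a'\}=0$$
of [C, §1] give $\beta\xi^j\hat b=\zeta\xi^{j-1}\hat b$ by induction. These classes therefore span $\beta R^1$, and the same count shows that they form a basis. ∎

**Proof of parts 1–3.** By Propositions 4 and 5, the canonical map $\operatorname{Ger}(V)\to H_*(\mathcal K;k)$ is an isomorphism. It preserves coproducts, because it does so on $V$ and the Cartan formulas hold on both sides. The generators (1) span the vector spaces displayed in part 3.

Finally, Proposition 4 identifies the components of $\mathcal K$ with multisets of prime knot types. Each monomial lies in the component given by its letters. ∎

## 5. Torsion

The following lemma is a chain-level use of the classical idea of Pontryagin powers.

**Lemma 6.** *Let $d>0$ be even, and suppose that $H_{d-1}(Y;\mathbb Z)$ has a direct summand $\mathbb Z/p$. If $n$ is a power of $p$, then $H_{nd-1}(D_nY;\mathbb Z)$ has a direct summand $\mathbb Z/pn$.*

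*Proof.* Choose a cycle $a_0$ generating the summand, and a chain $c_0$ with $\partial c_0=pa_0$. Represent the projection onto the summand by a mod $p$ cocycle, and lift it to an integral cochain $u$. Then $u\partial=pv$ for an integral cocycle $v$, and
$$v(c_0)=u(a_0)\equiv1\pmod p.$$
Put $y=[c_0]\in H_d(Y;\mathbb F_p)$.

A class $z\in H_*(\mathcal CY;\mathbb Z/p^r)$ lifts to $\mathbb Z/p^{r+1}$ exactly when its Bockstein $\beta z\in H_*(\mathcal CY;\mathbb F_p)$ vanishes. If $z$ has even degree and mod $p$ reduction $\bar z$, the Leibniz rule and commutativity give
$$\beta(z^p)=p\,\bar z^{\,p-1}\beta z=0.$$
By induction, $y^n$ lifts to $H_{nd}(D_nY;\mathbb Z/pn)$.

Compute the homology of $D_nY$ with the complex $C_*(\mathcal C(n))\otimes_{\Sigma_n}C_*(Y)^{\otimes n}$. The lift gives an integral chain $c$, representing $y^n$ mod $p$, and a cycle $a$ with $\partial c=pn\,a$.

Let $\varepsilon$ be the augmentation of $C_*(\mathcal C(n))$, and define
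$$P=\varepsilon\otimes v^{\otimes n},\qquad U=\sum_{i=1}^n\varepsilon\otimes v^{\otimes(i-1)}\otimes u\otimes v^{\otimes(n-i)}.$$
Since $v$ has even degree, these cochains are $\Sigma_n$-invariant and satisfy
$$P\partial=0,\qquad U\partial=pn\,P.$$
Evaluating the second equation on $c$ gives
$$U(a)=P(c)\equiv v(c_0)^n\equiv1\pmod p.$$
Thus $U$ induces a homomorphism $H_{nd-1}(D_nY;\mathbb Z)\to\mathbb Z/pn$ that sends $[a]$ to a generator. Since $pn[a]=0$, this homomorphism splits. ∎

**Proof of part 4.** Write $q=pn$ with $n$ a power of $p$. The component of the unknot is weakly contractible by Proposition 1. By Fact C, the component of the trefoil is therefore equivalent to $S^1$. Let $g$ be the sum of $p$ copies of this trefoil, so that $\mathcal K_g\simeq D_pS^1$ by Proposition 4.

In the integral cobar complex for $S^1$, put $t=\sigma[S^1]$. The symbols consisting of exactly $p$ letters, all equal to $t$, span a direct summand. Its top degree is $2p-1$, spanned by $[t^p]$. The coefficient of $[t|t^{p-1}]$ in $\langle t\rangle$ is $1$. So by (4), $\langle t\rangle$ generates a summand $\mathbb Z/p$ of $H_{2p-2}(\mathcal K_g;\mathbb Z)$.

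Let $h$ be the $(3,2)$-cable of $g$. By Fact C, $h$ is prime and $H_{2p-1}(\mathcal K_h;\mathbb Z)$ has a summand $\mathbb Z/p$. By Proposition 4, $D_n\mathcal K_h$ is weakly equivalent to a component of $\mathcal K$. Lemma 6, with $d=2p$, gives a summand $\mathbb Z/q$ of its homology in degree $2q-1$. ∎
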